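\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rmq}[dfn]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\mO}{\mathcal O}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mk}{\mathfrak k}
\newcommand{\mn}{\mathfrak n}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\pa}{\partial}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\MC}{\underline{MC}}

\title{A short proof of weak quantization for Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Calaque and Halbout: Poisson structures on a locally
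free Lie algebroid have weak deformation quantizations, and these are classified by formal
weak Poisson structures. The only deep result we quote is Tamarkin's construction of a Lie
bialgebra from a brace algebra. A method of Dolgushev, Tamarkin and Tsygan then yields a
DG Lie algebra mapping onto both poly-vector fields and poly-differential operators, and
gluing data can be lifted to it directly.

The paper opens with the few facts on Lie bialgebras that are needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of \cite{CH}, on the
existence and classification of weak quantizations for sheaves of Lie algebroids. It is
Theorem \ref{thm-main} below, and we prove it in its original generality.

Kontsevich quantized $C^\infty$ Poisson manifolds in \cite{K1}, and explained in \cite{K2}
that on an algebraic variety one should expect a stack of algebroids rather than a sheaf of
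algebras. The proof in \cite{CH} has three layers. The first is a local formality theorem,
due to Kontsevich when the ground field contains $\mathbb R$ and to Tamarkin \cite{T} in
general. The second is its globalization to Lie algebroids \cite{CV1}, by means of jets,
coordinate bundles and twisted $L_\infty$-morphisms. The third is the homotopy invariance of
weak Maurer-Cartan elements, obtained from Reedy model structures and from theorems of Hinich
\cite{H1} and Getzler \cite{Ge2}. Other proofs of this invariance are in \cite{BGNT,Y3}, and
Yekutieli \cite{Y1} treats smooth varieties with the same three layers.

We use none of these results. We construct, without any geometric choice, two
\emph{surjective} quasi-isomorphisms of presheaves of DG Lie algebras
$$
\{\textrm{poly-vector fields}\}\longleftarrow\mk\longrightarrow
\{\textrm{poly-differential operators}\}\,.
$$
Objects and arrows of Deligne $2$-groupoids lift along such maps, and $2$-arrows lift
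uniquely. Uniqueness takes care of all cocycle conditions, and the theorem follows.

Since the theorem contains Kontsevich's, some deep input is to be expected. Ours is Tamarkin's
universal construction on brace algebras (Theorem \ref{thm-tam}). This is a statement about
operads, in which neither Lie algebroids nor Poisson structures appear. It is the first step
in Tamarkin's proof of local formality, and the later steps are not needed here.

The method used to build $\mk$ is due to Dolgushev, Tamarkin and Tsygan \cite{DTT}, who proved
with it a natural formality theorem for the tangent sheaf of a smooth space (see also
Pridham \cite{P} for a related approach to derived stacks). The idea of restricting to words
with at most one vector field is theirs, and Lemmas \ref{lem-van} and \ref{lem-res} adapt
their argument. For Lie algebroids, both \cite{CV1} and \cite{CV2} go through formal geometry
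instead. What we add is the following. The method of \cite{DTT} applies to any locally free
Lie algebroid, with no regularity condition on the structure sheaf. It can be run entirely
with Lie bialgebras, so that every arrow is an honest morphism of DG Lie algebras. In this
form it reduces descent to a lifting lemma.

The ground field $k$ is any field of characteristic zero. We abbreviate ``differential graded
Lie algebra'' to DGLA, and write $V^{[n]}$ for the degree $n$ part of $V$.

\medskip

\noindent\emph{Plan of the paper.}
Section 1 collects the algebraic material and states the results we quote. Section 2 defines
weak Maurer-Cartan elements and proves the lifting lemma. In Section 3 we construct $\mk$ and
deduce the main theorem.

\section{Preliminary material}

Gerstenhaber algebras are graded so that the bracket has degree $0$ and the product has degree
$1$. They need not have a unit.

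\subsection{Lie bialgebras and Gerstenhaber algebras}

\subsubsection{Cofree Lie coalgebras}

For a graded vector space $V$, let $\bB V$ be the space spanned by the non-empty words
$v_1|\cdots|v_n$, modulo shuffle products. Skew-symmetrized deconcatenation is a Lie cobracket
$\delta$ on $\bB V$, and its kernel is the space $V$ of one-letter words. Let
$\pr:\bB V\to V$ be the projection. The \emph{components} of a coderivation $D$ are the
restrictions of $\pr\circ D$ to words of given length. One recovers $D(w)$ as the signed sum
of all words obtained from $w$ by applying a component to one block of consecutive letters.

A \emph{DG Lie bialgebra structure} on $\bB V$ is a DGLA structure $(Q,[-,-])$ such that $Q$
is a coderivation and
\begin{equation}\label{eq-cocycle}
\delta[w,w']=w\cdot\delta w'-(-1)^{|w||w'|}\,w'\cdot\delta w\,,
\end{equation}
where the dot is the adjoint action on tensors. We write $\ell_n$ for the components of $Q$,
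and $\ell_{p,q}$ for $\pr[-,-]$ on words of lengths $p$ and $q$. They have degree $1$ and $0$
respectively. The $\ell_{p,q}$ determine the bracket, by \eqref{eq-cocycle} and induction on
length. For $v\in V$, \eqref{eq-cocycle} says that $\ad_v$ is the coderivation with components
$\ell_{1,q}(v,-)$. In particular $(V,\ell_1,\ell_{1,1})$ is a DG Lie subalgebra of $\bB V$.

A standard example comes from a Gerstenhaber algebra $G$ with zero differential: $\bB G$ is a
DG Lie bialgebra whose only non-zero components are the product $\ell_2$ and the bracket
$\ell_{1,1}$ (see \cite[\S1.2]{DTT}).

\subsubsection{Cochains of a Lie bialgebra}

To a DG Lie bialgebra $\mb$ one attaches functorially the DG Gerstenhaber algebra
$$
\bC\mb=S^{\geq1}(\mb[-1])[1]\,.
$$
Its bracket and differential extend $[-,-]$ and $Q+\delta$ by the Leibniz rule. When
$\mb=\bB V$ we use the usual signs: for cocycles $v,w\in V$, the differential of $v|w$ is, up
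to sign, the difference between their product in $\bC\bB V$ and their product given by
$\ell_2$.

We quote the Koszul property of the Lie operad \cite{GK} in the following form: \emph{for the
differential $\delta$ alone, the part of $\bC\bB V$ with $n$ letters in total is acyclic for
every $n\geq2$.}

\begin{lem}\label{lem-kos}
1) For any DG Lie bialgebra structure on $\bB V$, the inclusion $\iota:V\to\bC\bB V$ is a
quasi-isomorphism of DGLAs. On cohomology it carries the product induced by $\ell_2$ to the
product of $\bC\bB V$.

2) If $G$ is a Gerstenhaber algebra with zero differential, then $\pr$ extends to a
quasi-isomorphism of DG Gerstenhaber algebras $\epsilon:\bC\bB G\to G$.
\end{lem}

\begin{proof}
1) Filter $\bC\bB V$ by the total number of letters. The first step is $V$. Each later
subquotient is a double complex with finitely many columns and differentials $\delta$ and
$\ell_1$, so it is acyclic by the Koszul property. The claim on products follows from the
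formula for the differential of $v|w$.

2) The map $\pr$ is a morphism of Lie algebras, so its multiplicative extension $\epsilon$
preserves brackets. The elements $\epsilon(Qw)$ and $\epsilon(\delta w)$ vanish unless the
word $w$ has two letters, and then they cancel. Finally $\epsilon\iota={\rm id}$.
\end{proof}

\subsection{Brace algebras and Tamarkin's theorem}

A \emph{brace algebra} is a complex $V$ with a cup product of degree $1$ and operations
$v\{w_1,\dots,w_n\}$ of degree $0$, subject to the identities they satisfy on Hochschild
cochains \cite{GV}. We shall not need these identities explicitly. The Gerstenhaber bracket is
the graded commutator of $v\{w\}$, and $H(V)$ is a Gerstenhaber algebra.

\begin{thm}[Tamarkin \cite{T}]\label{thm-tam}
One can equip $\bB V$, for every brace algebra $V$, with a DG Lie bialgebra structure such
that:
\begin{itemize}
\item[(a)] $\ell_1$ is the differential of $V$, $\ell_{1,1}$ is the Gerstenhaber bracket, and
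$\ell_2$ induces the cup product on $H(V)$;
\item[(b)] each $\ell_n$ with $n\geq2$, and each $\ell_{p,q}$, is a linear combination of
composites of braces and cup products in which every letter is used once. The coefficients lie
in $k$ and do not depend on $V$.
\end{itemize}
\end{thm}

This is Tamarkin's morphism of operads $G_\infty\to B_\infty$, restricted to brace algebras.
See \cite{H2} for an exposition, and \cite[\S5]{CV2} for the formulation above. We fix such a
family of formulas once and for all. By (b), $\bB V$ is then functorial in $V$.

\subsection{Sheaves of Lie algebroids}\label{sec-lie}

Let $X$ be a topological space and $\mO$ a sheaf of commutative unital $k$-algebras on $X$.
Let $\cL$ be a Lie algebroid over $\mO$, locally free of finite rank $d$, with enveloping
algebra $\cU(\cL)$. Fix an open cover $(U_i)_{i\in I}$, with $I$ totally ordered, such that
each $\cL_{|U_i}$ is free. An open set is \emph{small} if it lies in some $U_i$.

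The sheaves of $\cL$-poly-vector fields and $\cL$-poly-differential operators are
$$
\mg^{[n]}=\wedge_\mO^{n+1}\cL\,,\qquad
\mh^{[n]}=\cU(\cL)^{\otimes_\mO(n+1)}\qquad(n\geq-1)\,.
$$
The first is a sheaf of Gerstenhaber algebras with zero differential. The second is a sheaf of
brace algebras (see \cite{C} and \cite[\S8]{CV2}), whose differential is the cobar
differential of the $\mO$-coalgebra $\cU(\cL)$. For $f,g\in\mO$ and $D,E\in\cU(\cL)$ one has
\begin{equation}\label{eq-brace}
\begin{gathered}
D\{E\}=DE\,,\qquad D\{f\}=D(f)\,,\qquad D\{-,-\}=0\,,\qquad f\{\cdots\}=0\,,\\
f\cup g=\pm fg\,,\qquad f\cup D=\pm fD\,,\qquad D\cup f=\pm fD\,.
\end{gathered}
\end{equation}

The Hochschild-Kostant-Rosenberg map $\mg\to\mh$ induces an isomorphism of Gerstenhaber
algebras on cohomology sheaves \cite{C,CV1}. The same holds on sections over a small open set
$U$. Indeed, the ordered monomials in a basis of $\cL_{|U}$ identify $\cU(\cL)_{|U}$ with the
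coalgebra $\mO\otimes_kS(k^d)$, by the PBW theorem \cite{R}. Hence $\mh_{|U}=\mO\otimes_kK$,
where $K$ is the shifted cobar complex of $S(k^d)$. The quasi-isomorphism
$\wedge(k^d)[1]\to K$ is a homotopy equivalence, as $k$ is a field. It remains one after
tensoring with $\mO$ and taking sections. We therefore identify
\begin{equation}\label{eq-hkr}
H(\mh(U))=\mg(U)\,.
\end{equation}
The differential vanishes on $\mO(U)$. So in degrees $-1$ and $0$ there are no coboundaries,
and the cocycles are exactly $\mO(U)$ and $\cL(U)$. In degree $1$, the class of a cocycle is
its skew-symmetrization.

\section{Deligne $2$-groupoids and weak Maurer-Cartan elements}

A DGLA is \emph{of quantum type} if it vanishes in degrees $<-1$. This holds for $\mg$ and
$\mh$ but not for $\mk$, so we allow arbitrary degrees, as in \cite{Y2}.

\subsection{The Deligne $2$-groupoid of a DGLA}

Let $\ma$ be a DGLA and put $\hat\ma=\hbar\ma[[\hbar]]$. A Maurer-Cartan element is a solution
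$\Pi\in\hat\ma^{[1]}$ of $d\Pi+\frac12[\Pi,\Pi]=0$. It defines a differential
$d_\Pi=d+[\Pi,-]$. The gauge group $\exp(\hat\ma^{[0]})$ acts on Maurer-Cartan elements by
\begin{equation}\label{eq-gauge}
\exp(z)\cdot\Pi=\Pi-\frac{e^{\ad z}-1}{\ad z}\,(d_\Pi z)\,.
\end{equation}
The operator in this formula is invertible, so $\exp(z)$ fixes $\Pi$ if and only if
$d_\Pi z=0$.

Let $\mn_\Pi$ be the quotient of $\hat\ma^{[-1]}$ by the $\hbar$-adic closure of
$d_\Pi\hat\ma^{[-2]}$. The bracket $[u,v]_\Pi=[d_\Pi u,v]$ descends to $\mn_\Pi$. It is
skew-symmetric there, since $[u,v]_\Pi+[v,u]_\Pi=d_\Pi[u,v]$. It satisfies the Jacobi
identity, since $d_\Pi[u,v]_\Pi=[d_\Pi u,d_\Pi v]$. Thus $\mn_\Pi$ is a pronilpotent Lie
algebra, and $d_\Pi$ induces a homomorphism from $\exp(\mn_\Pi)$ to the stabilizer of $\Pi$.
A gauge transformation $g$ induces an isomorphism $\mn_\Pi\to\mn_{g\cdot\Pi}$ compatible with
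these homomorphisms, and $\exp(d_\Pi u)$ acts on $\mn_\Pi$ as the inner automorphism given by
$\exp(u)$.

These data form a crossed module over the gauge groupoid, that is, a strict $2$-groupoid
$\Del(\ma)$:
\begin{itemize}
\item its objects are the Maurer-Cartan elements;
\item a $1$-arrow $g:\Pi\to\Pi'$ is a gauge transformation with $g\cdot\Pi=\Pi'$;
\item a $2$-arrow $g\Rightarrow g'$ between $g,g':\Pi\to\Pi'$ is an element $u\in\mn_\Pi$ with
$g'=g\exp(d_\Pi u)$.
\end{itemize}
The construction is functorial in $\ma$. For $\ma$ of quantum type one has
$\mn_\Pi=\hat\ma^{[-1]}$, and $\Del(\ma)$ is the $2$-groupoid of \cite{Ge1,CH}.

\subsection{Weak Maurer-Cartan elements and weak equivalences}

Let $\ma$ be a presheaf of DGLAs on the small open sets. We recall the definitions of
\cite[\S\S2.2--2.3]{CH}, writing $\circ$ for vertical and $*$ for horizontal composition. An
object or arrow with indices $i_0<\dots<i_n$ belongs to
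$\Del(\ma(U_{i_0}\cap\dots\cap U_{i_n}))$, and restrictions are implicit.

A \emph{weak Maurer-Cartan element} $(\Pi,g,a)$ consists of objects $\Pi_i$, $1$-arrows
$g_{ij}:\Pi_i\to\Pi_j$ and $2$-arrows $a_{ijk}:g_{jk}g_{ij}\Rightarrow g_{ik}$ such that
\begin{equation}\label{eq-tetra}
a_{ikl}\circ(g_{kl}*a_{ijk})=a_{ijl}\circ(a_{jkl}*g_{ij})\,.
\end{equation}
A \emph{weak equivalence} from $(\Pi,g,a)$ to $(\Pi',g',a')$ consists of $1$-arrows
$\gamma_i:\Pi_i\to\Pi'_i$ and $2$-arrows $\alpha_{ij}:\gamma_jg_{ij}\Rightarrow g'_{ij}\gamma_i$
such that
\begin{equation}\label{eq-prism}
\alpha_{ik}\circ(\gamma_k*a_{ijk})
=(a'_{ijk}*\gamma_i)\circ(g'_{jk}*\alpha_{ij})\circ(\alpha_{jk}*g_{ij})\,.
\end{equation}
Weak equivalences can be composed and inverted. Let $\MC(\ma)$ be the set of equivalence
classes.

The coefficient of $\hbar$ in $\Pi_i$ is a cocycle. We call the family of its classes in
$H^1(\ma(U_i))$ the \emph{symbol} of $(\Pi,g,a)$. By \eqref{eq-gauge} the symbol depends only
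on the class in $\MC(\ma)$, and it is natural in $\ma$.

\subsection{The case of a surjective quasi-isomorphism}

The next lemma is an easy case of the order-by-order method of Goldman and Millson \cite{GM}.

\begin{lem}\label{lem-lift}
Let $\varphi:\mk\to\ma$ be a surjective quasi-isomorphism of DGLAs, with $\ma$ of quantum type.
\begin{itemize}
\item[(i)] Every object of $\Del(\ma)$ lifts to $\Del(\mk)$.
\item[(ii)] For objects $\Pi,\Pi'$ of $\Del(\mk)$, every $1$-arrow $\varphi\Pi\to\varphi\Pi'$
lifts to a $1$-arrow $\Pi\to\Pi'$.
\item[(iii)] For $1$-arrows $g,g':\Pi\to\Pi'$ of $\Del(\mk)$, every $2$-arrow
$\varphi g\Rightarrow\varphi g'$ lifts to a unique $2$-arrow $g\Rightarrow g'$.
\end{itemize}
\end{lem}

\begin{proof}
The kernel $N$ of $\varphi$ is acyclic.

(i) Choose any lift $\Pi\in\hat\mk^{[1]}$. Its curvature $F=d\Pi+\frac12[\Pi,\Pi]$ lies in
$\hat N$. If $F=\hbar^nz+O(\hbar^{n+1})$, then $dF+[\Pi,F]=0$ gives $dz=0$, so $z=dy$ with
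$y\in N$. The lift $\Pi-\hbar^ny$ has curvature $O(\hbar^{n+1})$. Repeat and pass to the limit.

(ii) Choose any lift $g$ in the gauge group. Then $g\cdot\Pi-\Pi'$ lies in $\hat N$. If it
equals $\hbar^nz+O(\hbar^{n+1})$, subtracting the two Maurer-Cartan equations gives $dz=0$, so
$z=dy$ with $y\in N$. By \eqref{eq-gauge}, the lift $\exp(\hbar^ny)g$ sends $\Pi$ to
$\Pi'+O(\hbar^{n+1})$. Repeat and pass to the limit.

(iii) The complex $(\hat N,d_\Pi)$ is acyclic, again order by order. Write
$g^{-1}g'=\exp(z)$. This element fixes $\Pi$, so $d_\Pi z=0$. The given $2$-arrow is an element
$v\in\hat\ma^{[-1]}$ with $d_{\varphi\Pi}v=\varphi(z)$, and we must solve
$$
\varphi(u)=v\,,\qquad d_\Pi u=z\,.
$$
Choose $u_0$ with $\varphi(u_0)=v$. Then $z-d_\Pi u_0$ is a cocycle of $\hat N$, so it equals
$d_\Pi u_1$ with $u_1\in\hat N$, and $u=u_0+u_1$ is a solution. Two solutions differ by a
cocycle of $\hat N$. This is a coboundary, so they agree in $\mn_\Pi$.
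\end{proof}

\begin{prop}\label{prop-desc}
Let $\varphi:\mk\to\ma$ be a morphism of presheaves of DGLAs, with $\ma$ of quantum type. If
$\varphi$ is a surjective quasi-isomorphism on sections over every small open set, then
$\MC(\mk)\to\MC(\ma)$ is a bijection.
\end{prop}

\begin{proof}
Given a weak Maurer-Cartan element of $\ma$, lift the $\Pi_i$ by (i), then the $g_{ij}$ by
(ii), then the $a_{ijk}$ by (iii). The two sides of \eqref{eq-tetra} are parallel $2$-arrows
with the same image, so they are equal by (iii). This proves surjectivity.

Given two weak Maurer-Cartan elements of $\mk$ and a weak equivalence between their images,
lift the $\gamma_i$ by (ii) and the $\alpha_{ij}$ by (iii). Equation \eqref{eq-prism} holds for
the same reason. This proves injectivity.
\end{proof}

\section{Formality and deformation quantization}

\subsection{A natural formality theorem}

Fix a small open set $U$. Put $R=\mO(U)$ and $L=\cL(U)$, a free $R$-module. In this subsection
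we write $\mg$ and $\mh$ for $\mg(U)=(\wedge_RL)[1]$ and $\mh(U)$. We have two DG Lie
bialgebras: the standard one $\bB\mg$, and $\bB\mh$ from Theorem \ref{thm-tam}. Following
\cite{DTT}, we compare them through a part that they have in common.

\subsubsection{Words with at most one vector field}

Give $\wedge^n_RL$ \emph{weight} $n$, and extend the weight additively to words and their
products. In $\bB\mg$, the maps $Q$ and $\delta$ preserve the weight and the bracket lowers it
by one. So the part of weight at most one,
$$
\Xi=\Xi_0\oplus\Xi_1\subset\bB\mg\,,
$$
is a DG Lie sub-bialgebra. It is spanned by the words whose letters lie in $R$, except for at
most one letter in $L$. Since $R$ and $L$ are also subspaces of $\mh$, we get a morphism of Lie
coalgebras $j:\Xi\to\bB\mh$.

\begin{lem}\label{lem-van}
The map $j$ is a morphism of DG Lie bialgebras.
\end{lem}

\begin{proof}
We first show that the components of $\bB\mh$ agree with those of $\bB\mg$ on words of $\Xi$.
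For $\ell_1$, $\ell_2$ and $\ell_{1,1}$ this follows from Theorem \ref{thm-tam}(a) and
\eqref{eq-hkr}: the values are cocycles of degree $\leq0$, and there are no coboundaries in
these degrees. We must see that the other components vanish.

A word of $\Xi$ with $m$ letters in $R$ has degree $-m$, and $\mh$ is zero below degree $-1$.
So $\ell_n$ vanishes on words with three or more letters in $R$, and $\ell_{p,q}$ vanishes on
pairs of words with two or more such letters in total. Modulo shuffles, the letter from $L$ can
be moved to the front of a word. Only two operations remain:
$$
A(x,f,g)=\ell_3(x|f|g)\,,\qquad B(x,y,f)=\ell_{1,2}(x,\,y|f)\qquad(x,y\in L,\ f,g\in R)\,.
$$
For degree reasons, each term in the formula for $\ell_3$ has one cup product and one brace,
and the terms of $\ell_{1,2}$ have only braces. By Theorem \ref{thm-tam}(b) and
\eqref{eq-brace},
$$
A(x,f,g)=c_1\,x(f)\,g+c_2\,f\,x(g)\,,\qquad B(x,y,f)=c_3\,x(y(f))+c_4\,y(x(f))\,,
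$$
with constants $c_i\in k$ that do not depend on $(R,L)$. We may thus compute them for
$R=k[s,t]$ and $L={\rm Der}_k(R)$. The signs in the next two identities will not matter.

The equation $\pr Q^2(x|f|g|h)=0$ reads
$$
\pm A(fx,g,h)\pm A(x,fg,h)\pm A(x,f,gh)\pm A(x,f,g)\,h=0\,.
$$
Take $x=\pa_s$. For $(f,g,h)=(s,1,1)$ we get $\pm c_1\pm c_1\pm c_1=0$. For $(f,g,h)=(1,1,s)$
we get $\pm c_2\pm c_2\pm c_2=0$. Hence $A=0$.

Since $Qx=0$, the coderivations $Q$ and $\ad_x$ commute. Apply this to $y|f|g$ and project.
As $A=0$, we find
$$
\pm B(x,y,f)\,g\pm B(x,fy,g)\pm B(x,y,fg)=0\,.
$$
Take $x=\pa_s$ and $y=\pa_t$. For $(f,g)=(t,s)$ we get $c_3+c_4=0$. For $(f,g)=(s,t)$ we get
$\pm c_3\pm(c_3+c_4)=0$. Hence $B=0$.

We have shown that $\pr$ kills the defects $Qj(w)-jQ(w)$ and $[jw,jw']-j[w,w']$. By the
coderivation property and \eqref{eq-cocycle}, the cobracket of a defect is a sum of terms each
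containing a defect with fewer letters. By induction every defect lies in $\ker\delta=\mh$,
where $\pr$ is the identity. So it is zero.
\end{proof}

\subsubsection{A resolution of poly-vector fields}

\begin{lem}\label{lem-res}
The restriction $\epsilon:\bC\Xi\to\mg$ of the map of Lemma \ref{lem-kos} is a surjective
quasi-isomorphism.
\end{lem}

\begin{proof}
It is surjective because $R$ and $L$ generate the algebra $\mg$. Shift degrees so that the
product has degree zero, and adjoin a unit. Then $\epsilon$ becomes the weight-preserving map
$S(\Xi[-1])\to k\oplus\wedge_RL$. Its source in weights $0$ and $1$ is
$$
P=S(\Xi_0[-1])\qquad\textrm{and}\qquad M=P\otimes\Xi_1[-1]\,,
$$
and in weight $n$ it is the complex $S^n_P(M)$. In weights $0$ and $1$ there is no difference
between $\bC\Xi$ and $\bC\bB\mg$. So by Lemma \ref{lem-kos} the maps
$$
P\longrightarrow R^+:=k\oplus R\qquad\textrm{and}\qquad M\longrightarrow L[-1]
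$$
are quasi-isomorphisms.

Filter the DG $P$-module $M$ by the length of the word taken from $\Xi_1$. The subquotients are
direct sums of shifts of $P$, so $M\otimes_P-$ preserves quasi-isomorphisms. In particular
$M\to M\otimes_PR^+$ is a quasi-isomorphism, and hence so is $M\otimes_PR^+\to L[-1]$. A free
$R$-module $F$ is projective over $R^+\cong k\times R$. Tensoring with it gives a
quasi-isomorphism $M\otimes_PF\to L[-1]\otimes_RF$. By induction on $n\geq2$, both arrows in
$$
M^{\otimes_Pn}\longrightarrow M\otimes_PL[-1]^{\otimes_R(n-1)}
\longrightarrow L[-1]^{\otimes_Rn}
$$
are therefore quasi-isomorphisms. Taking coinvariants of the symmetric group is exact in
characteristic zero. It turns the composite into the weight $n$ part
$S^n_P(M)\to(\wedge^n_RL)[-n]$ of $\epsilon$.
\end{proof}

\subsubsection{The DG Lie algebra $\mk$}

\begin{thm}\label{thm-formal}
There are a DGLA $\mk$ and surjective quasi-isomorphisms of DGLAs
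$$
\mg\xleftarrow{\ p\ }\mk\xrightarrow{\ q\ }\mh\,,
$$
natural in the small open set $U$, such that $H(p)=H(q)$ under the identification
\eqref{eq-hkr}.
\end{thm}

\begin{proof}
Put $E=\bC\bB\mh$. Lemmas \ref{lem-kos}, \ref{lem-van} and \ref{lem-res} provide morphisms of
DGLAs
$$
\mg\xleftarrow{\ \epsilon\ }\bC\Xi\xrightarrow{\ \bC j\ }E\xleftarrow{\ \iota\ }\mh\,,
$$
of which the outer two are quasi-isomorphisms. All three are multiplicative on cohomology. So
$H(\iota)^{-1}H(\bC j)H(\epsilon)^{-1}$ is an algebra endomorphism of $\mg=H(\mh)$. Looking at
one-letter words, we see that it fixes $R$ and $L$. Hence it is the identity. We may thus
identify the cohomologies of all four complexes with $\mg$, so that the three maps induce the
identity.

To get surjections we use the usual path space construction \cite{Br}. Let
$E[\tau,d\tau]=k[\tau,d\tau]\otimes E$ be the DGLA of polynomial forms on the line with values
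in $E$, and set
$$
\mk=\big\{(u,e,v)\in\bC\Xi\times E[\tau,d\tau]\times\mh\ :\
e(0)=\bC j(u),\ e(1)=\iota(v)\big\}\,.
$$
Define $p(u,e,v)=\epsilon(u)$ and $q(u,e,v)=v$. Any two elements of $E$ are joined by a linear
path, so $p$ and $q$ are surjective. For the same reason there is a short exact sequence of
complexes
$$
0\longrightarrow\mk\longrightarrow\bC\Xi\oplus E[\tau,d\tau]\oplus\mh
\longrightarrow E\oplus E\longrightarrow0\,,
$$
where $(u,e,v)$ is sent to $(e(0)-\bC j(u),\,e(1)-\iota(v))$. Since $H(k[\tau,d\tau])=k$, this
last map induces the surjection $\mg^3\to\mg^2$, $(u,e,v)\mapsto(e-u,e-v)$, on cohomology. So
$H(\mk)$ is the diagonal of $\mg^3$, and $H(p)=H(q)$ is an isomorphism.

Every step used only the brace algebra $\mh(U)$, the Gerstenhaber algebra $\mg(U)$ and their
common subspaces $\mO(U)$ and $\cL(U)$. So everything commutes with restriction.
\end{proof}

\subsection{Weak quantizations and their classification}

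From now on $\mg$, $\mh$ and $\mk$ denote presheaves on the small open sets.

\subsubsection{Terminology}

We follow \cite{CH}. A \emph{Poisson structure} on $\cL$ is a global section $\pi$ of
$\wedge^2\cL$ with $[\pi,\pi]=0$. A \emph{formal weak Poisson structure} is a weak
Maurer-Cartan element of $\mg$, and a \emph{weak deformation} is one of $\mh$. A weak
deformation $(\Pi,g,a)$ is a \emph{weak quantization} of $\pi$ if, for every $i$, the
coefficient of $\hbar$ in $\Pi_i$ has skew-symmetrization $\pi_{|U_i}$. By \S\ref{sec-lie}, this
says that its symbol is $(\pi_{|U_i})_i$.\footnote{Other normalizations of the
skew-symmetrization differ by a factor $\lambda\in k^\times$. For these, compose $p$ with the
Lie algebra automorphism of $\mg$ that acts by $\lambda^n$ on $\mg^{[n]}$.}

\subsubsection{The main theorem}

\begin{thm}[Calaque-Halbout \cite{CH}]\label{thm-main}
Let $\pi$ be a Poisson structure on $\cL$.

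1) There exists a weak quantization of $\pi$.

2) Weak equivalence classes of weak quantizations of $\pi$ are in bijection with weak
equivalence classes of formal weak Poisson structures $(\pi_\hbar,g_\hbar,a_\hbar)$ such that
$\pi_\hbar=\hbar\pi+O(\hbar^2)$.
\end{thm}

\begin{proof}
Theorem \ref{thm-formal} and Proposition \ref{prop-desc} give bijections
$$
\MC(\mg)\xleftarrow{\ p\ }\MC(\mk)\xrightarrow{\ q\ }\MC(\mh)\,.
$$
Their composite $\MC(\mg)\to\MC(\mh)$ preserves symbols, because $H(p)=H(q)$. Restricting it to
the classes with symbol $(\pi_{|U_i})_i$ proves 2). On the side of $\mg$ such a class exists,
namely that of $(\hbar\pi,1,1)$. This proves 1).
\end{proof}

\begin{rmq}
{\rm In \cite{CH} the sheaf $\mO$ is also assumed to be acyclic on the sets of the cover. The
proof above does not use this assumption.}
\end{rmq}

\end{document}
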